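\documentclass[aps,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{bm}

\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Exact relation between the cavity output and the vacuum field intensity for any number of probe atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact relation is derived between a two-photon correlation of the light leaving a cavity and the vacuum-field intensity at the atoms that probe it. It holds for every atom number, photon number, Rabi angle and atomic damping rate. For uniformly coupled atoms it gives the absolute intensity without knowledge of the atomic flux, the transit time or the detection efficiency, and a local phase pulse extends it to an arbitrary mode function.
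\end{abstract}

\maketitle

This article replaces the approximate theory \cite{LeeAn} behind the nanohole imaging of a cavity vacuum by Lee {\em et al.}~\cite{Lee14} with an exact relation. In that theory the output flux is proportional to the vacuum field intensity $E_{\rm vac}^2$, with an unknown prefactor, when the mean photon number and the Rabi angle are both small. The absolute intensity requires a three-parameter fit to the single-atom micromaser equation \cite{Filipowicz}, restricted to strong coupling.

Suppose instead that the output enters an unbalanced interferometer with delay $t$, set at mid-fringe, and let $\bar G(t)$ be the rate of coincidences within one output port. For the top-hat mode and point-like probe of Ref.~\cite{LeeAn}, but with the full many-atom dissipative dynamics, we show that
\begin{equation}
\frac{\bar G(t)}{\bar G(0)}=1-\beta t^2+\frac{\kappa}{6}\left[\frac{\mu E_{\rm vac}}{\hbar}\right]^2t^3+O(t^4).
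\label{main}
\end{equation}
Here $\kappa$ is the photon loss rate and $\mu$ the atomic dipole moment. The coefficient $\beta$ and the remainder depend on the operating conditions, but the cubic coefficient does not.

Other determinations of the coupling use a known atom number \cite{Roschinski}, a calibrated detector \cite{Lee19}, or the statistics of atom loss in the dispersive regime \cite{Zhang}. Trapped particles have also mapped driven cavity modes \cite{Guthohrlein,Deist}. For beams of excited atoms, damping during the transit has been added to the micromaser theory as a correction fitted to simulations \cite{Ann}. Exact steady states are known for lasers with a few fixed atoms \cite{Gartner,Hartmann}.

The closest earlier result is that of Carmichael, Brecha and Rice \cite{CBR}, extended to unequal couplings in Ref.~\cite{Rempe}. They showed that the photon correlations of a many-atom cavity reveal the single-atom coupling. Their formulas require motionless atoms and a vanishingly weak drive, and motion has been treated by simulations with two or three quanta \cite{Horvath}. The relation below has neither restriction. To our knowledge it is new.

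Section~\ref{sec1} specifies the model and the observable, and Sec.~\ref{sec2} derives the relation. Section~\ref{sec3} uses it to quantify $E_{\rm vac}(\bm r)$, including for modes that are not top hats, and tests it on two solvable cases. Section~\ref{sec4} gives the demands on a measurement. The work is entirely analytical.

\section{Theoretical model}\label{sec1}

\subsection{Equation of motion}

Two-level atoms follow classical trajectories $\bm r_j(t)$ through one cavity mode, with coupling $g(\bm r)=\mu E_{\rm vac}(\bm r)/\hbar$. In the frame of a reference laser, the Tavis-Cummings Hamiltonian \cite{TC} is
\begin{align}
H/\hbar={}&\delta\,a^\dag a+i(\mathcal E a^\dag-\mathcal E^*a)\nonumber\\
&+\sum_j\Big[\tfrac12\Delta_j\sigma_j^z+g_j(t)(\sigma_j^\dag a+a^\dag\sigma_j)\Big].
\end{align}
The operator $\sigma_j$ lowers atom $j$, and $\delta$ and $\Delta_j$ are detunings. Vacuum imaging corresponds to $\mathcal E=0$. We keep a constant drive $\mathcal E$ so that the setting of Ref.~\cite{CBR} is covered too.

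The joint state of the field and all the atoms obeys
\begin{equation}
\dot\rho=-\frac{i}{\hbar}[H,\rho]+\sum_L\Big(L\rho L^\dag-\tfrac12\{L^\dag L,\rho\}\Big).
\label{master}
\end{equation}
The operators $L$ are $\sqrt\kappa\,a$, with $\kappa>0$, and arbitrary multiples of each $\sigma_j$, $\sigma_j^\dag$ and $\sigma_j^z$. The latter describe free-space decay, incoherent pumping and dephasing. Atoms may enter in any internal state.

\subsection{Definition of the beam average}\label{beam}

Atom $j$ has $g_j(t)=g(\bm r_j(t))$ for $t_j\le t<t_j+\tau_j$, and $g_j=0$ otherwise. The coupling may jump at both ends of this interval, so a top hat is allowed. So is a Gaussian cut off at any distance. We make three assumptions.

(i) The transit times $\tau_j$ have a common bound. So do the couplings within the transit, the detunings, the atomic rates, and their first three time derivatives.

(ii) For every $k$, the $k$-fold coincidence rate of the arrivals is bounded. Velocities, transverse positions and transit times are drawn independently of the arrival times. A Poissonian beam with mean atom number $\av N$ and transit time $\tau$ qualifies, since its $k$-fold rate is $(\av N/\tau)^k$.

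(iii) The cavity was empty at some earlier time.

A fixed finite set of permanently trapped atoms is also allowed, in which case nothing enters or leaves. Angle brackets on operators denote the quantum expectation for given trajectories. An overbar denotes the further average over the trajectories.

\subsection{Definition of $G$}

Let $\Lambda$ propagate Eq.~(\ref{master}) from time $s$ to $s+t$, with $t\ge0$. The output of an undriven mirror measures normally ordered and time-ordered correlations of $a$ \cite{GC}. We need
\begin{align}
P(s)&=\av{a^{\dag2}a^2}_s,\nonumber\\
A(s,t)&=\Tr\big[a^\dag a\,\Lambda\big(a\rho(s)a^\dag\big)\big],\label{PAB}\\
B(s,t)&=\re\Tr\big[a^2\Lambda\big(\rho(s)a^{\dag2}\big)\big].\nonumber
\end{align}
The function $A$ is the usual intensity correlation, and $B=\re\av{a^{\dag2}(s)a^2(s+t)}$.

The interferometer is set so that light of the reference frequency divides equally between its ports. The port fields are then proportional to $c_\pm=[a(s)\pm ia(s+t)]/\sqrt2$. The rate of simultaneous two-photon counts in one port, averaged over the two ports, is proportional to
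\begin{align}
G(s,t)&=\tfrac12\sum_\pm\av{:c_\pm^{\dag2}c_\pm^2:}\nonumber\\
&=A-\tfrac12B+\tfrac14[P(s)+P(s+t)].
\end{align}
The constant of proportionality contains the detection efficiency and cancels from all ratios below. Since $P(s)=G(s,0)$, the same data give
\begin{align}
R(s,t)&=G(s,t)-\tfrac12[P(s)+P(s+t)]\nonumber\\
&=A-\tfrac12B-\tfrac14[P(s)+P(s+t)].
\label{R}
\end{align}

\section{Relation between the cavity output and the vacuum field intensity beyond the linear regime}\label{sec2}

\subsection{Operator identities}

Let $\K$ be the adjoint of the generator in Eq.~(\ref{master}). Define $\D X=\K X+\partial_tX$, where $\partial_t$ acts on the explicit time dependence of $X$. Then $d\Tr[X\varrho]/dt=\Tr[(\D X)\varrho]$ for every solution $\varrho$ of Eq.~(\ref{master}). Direct expansion gives the standard product rule \cite{Lindblad}
\begin{align}
\D(XY)&=(\D X)Y+X\,\D Y+\Gamma(X,Y),\nonumber\\
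\Gamma(X,Y)&=\sum_L[L^\dag,X][Y,L].
\end{align}
For one atom, $\D\sigma_j=-\lambda_j\sigma_j+ig_j\sigma_j^za$, where the complex number $\lambda_j$ collects its detuning and damping. Writing $a_k=\D^ka$ and $\lambda_c=\kappa/2+i\delta$, we find
\begin{align}
a_1&=\mathcal E-\lambda_ca-i\sum_jg_j\sigma_j,\label{a1}\\
a_2&=-\lambda_ca_1-i\sum_j(\dot g_j-\lambda_jg_j)\sigma_j+\sum_jg_j^2\sigma_j^za .
\end{align}
Both operators commute with $a$. They do not commute with each other, because $[\sigma_j,\sigma_j^z]=2\sigma_j$ gives
\begin{equation}
[a_1,a_2]=-2i\sum_jg_j^3\sigma_ja .
\label{comm}
\end{equation}

Three observations remove almost every $\Gamma$ term. First, the cavity part of $\Gamma(X,Y)$ vanishes when $Y$ commutes with $a$. Second, the atomic part vanishes when $X$ or $Y$ acts on the field alone. Third, $\Gamma(a_1,a_1)=0$. Indeed, in $[L^\dag,\sigma_j][\sigma_j,L]$ one factor vanishes for $L\propto\sigma_j$ or $\sigma_j^\dag$, and for $L\propto\sigma_j^z$ the product is proportional to $\sigma_j^2=0$. The only term that survives below is
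\begin{equation}
\Xi=\av{a^\dag\,\Gamma(a_1^\dag,a_1)\,a}.
\end{equation}

Now define
\begin{equation}
b=a^2,\quad u=a_1a,\quad v=a_2a,\quad w=a_1^2 .
\end{equation}
The product rule gives $\D b=2u$, $\D u=v+w$, $\D v=a_3a+a_2a_1$ and $\D w=a_2a_1+a_1a_2$. Hence
\begin{equation}
2a_3a=\D(2v-w)+[a_1,a_2].
\label{a3}
\end{equation}
We use the real expectation values
\begin{gather}
U=\av{u^\dag u},\quad V=\re\av{b^\dag v},\quad W=\re\av{b^\dag w},\nonumber\\
Q=\re\av{b^\dag[a_1,a_2]},
\end{gather}
all taken at time $s$. With a dot for $d/ds$, the product rule also gives
\begin{gather}
\dot P=4\re\av{b^\dag u},\qquad \ddot P=8U+4V+4W,\label{Pdot}\\
\dot U=2\re\av{u^\dag(v+w)}+\Xi,\label{Udot}\\
\av{b^\dag\D X}=\frac{d}{ds}\av{b^\dag X}-2\av{u^\dag X}\quad(X=v,w).\label{parts}
\end{gather}

\subsection{Expansion in the delay}

Let $\nu$ be the number of atoms that enter or leave between $s$ and $s+t$, and first take $\nu=0$. By Eq.~(\ref{PAB}), the $k$th delay derivatives at $t=0^+$ are
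\begin{equation}
A_k=\av{a^\dag\,\D^k(a^\dag a)\,a},\qquad B_k=\re\av{b^\dag\D^kb}.
\end{equation}
The first two orders are
\begin{gather}
A_1=B_1=\dot P/2,\nonumber\\
A_2=2U+2V,\qquad B_2=2V+2W .
\end{gather}
At third order,
\begin{equation}
\D^3(a^\dag a)=\big(a^\dag a_3+3a_1^\dag a_2+{\rm H.c.}\big)+2\Gamma(a_1^\dag,a_1).
\end{equation}
Applying Eqs.~(\ref{a3}) and (\ref{parts}), and then Eq.~(\ref{Udot}), we obtain
\begin{align}
A_3&=2\re\av{b^\dag a_3a}+6\re\av{u^\dag v}+2\Xi\nonumber\\
&=2\dot V-\dot W+Q+2\re\av{u^\dag(v+w)}+2\Xi\nonumber\\
&=\dot U+2\dot V-\dot W+\Xi+Q .
\end{align}
In the same way,
\begin{align}
B_3&=2\re\av{b^\dag\D(v+w)}\nonumber\\
&=2\dot V+2\dot W-4\re\av{u^\dag(v+w)}\nonumber\\
&=2\dot V+2\dot W-2\dot U+2\Xi .
\end{align}

Equation~(\ref{R}) gives $R(s,0)=0$ and, for $k\ge1$, the derivatives $R_k=A_k-B_k/2-P^{(k)}/4$. With Eq.~(\ref{Pdot}) these are
\begin{equation}
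R_1=0,\qquad R_2=-2W,\qquad R_3=Q-3\dot W .
\end{equation}
The atomic noise $\Xi$ has canceled, which is the reason for using the interferometer. We have found
\begin{equation}
R(s,t)=-t\int_s^{s+t}\!W(s')\,ds'+\frac{t^3}{6}Q(s)+\mathcal R,
\label{local}
\end{equation}
with a remainder $\mathcal R=O(t^4)$ when $\nu=0$.

\subsection{Entrance and exit of atoms}

A sharp mode boundary is crossed during the delay with probability $O(t)$. If a crossing added $O(t^2)$ to $\mathcal R$, it would change the averaged cubic term. We now show that a single crossing does not.

The second-order Dyson expansion needs no smoothness of $g_j$. It evolves an operator $X$ into
\begin{equation}
X+\int\!dt_1\,\K_{t_1}X+\iint_{t_1<t_2}\!\!dt_1dt_2\,\K_{t_1}\K_{t_2}X+O(t^3),
\end{equation}
with all times in $[s,s+t]$. For $X=a$ this is $\tilde a=a+\epsilon+\zeta$, where $\epsilon=\int a_1(t_1)\,dt_1$ and $\zeta=O(t^2)$. Here $a_1(t_1)$ is Eq.~(\ref{a1}) with the couplings taken at $t_1$. These operators commute with one another, and $\epsilon$ and $\zeta$ commute with $a$.

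For $X=a^{\dag k}a^l$, each term of $\K X$ is normally ordered and has at most one atomic factor. No $\Gamma$ term therefore arises through second order, and $X$ evolves into $\tilde a^{\dag k}\tilde a^l+O(t^3)$. Writing $\|X\|^2=\av{X^\dag X}_s$, we get
\begin{align}
R&=\|\tilde aa\|^2-\big\|\tfrac12(\tilde a^2+a^2)\big\|^2+O(t^3)\nonumber\\
&=-\re\av{b^\dag\epsilon^2}_s+O(t^3),
\label{edge}
\end{align}
because $\tfrac12(\tilde a^2+a^2)=\tilde aa+\tfrac12\epsilon^2+O(t^3)$.

Next put $h_j=g_j(t_1)-g_j(t_2)$. Expanding $[a_1(t_1)-a_1(t_2)]^2$ and integrating over both times gives
\begin{equation}
\epsilon^2=t\!\int\!a_1^2(t_1)\,dt_1+\frac12\iint\!dt_1dt_2\sum_{j\ne k}h_jh_k\sigma_j\sigma_k .
\label{eps}
\end{equation}
The terms $j=k$ are absent because $\sigma_j^2=0$. In Eq.~(\ref{edge}) the first term of Eq.~(\ref{eps}) yields $-t\int W+O(t^3)$, since the state changes by $O(t)$ during the delay.

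If $\nu=1$, at least one factor of each $h_jh_k$ belongs to an atom whose coupling is smooth, and that factor is $O(t)$. Thus $\mathcal R=O(t^3)$ for $\nu=1$. For $\nu\ge2$, Eq.~(\ref{edge}) still gives $\mathcal R=O(t^2)$.

\subsection{Average over the beam}\label{bounds}

The atom and photon numbers are unbounded, so the constants in these estimates must be controlled before averaging. For a positive solution $\varrho$ of Eq.~(\ref{master}), let $M_k=\Tr[a^{\dag k}a^k\varrho]$. Equation~(\ref{a1}) and the Cauchy-Schwarz inequality give, for $k\ge1$,
\begin{equation}
\dot M_k\le-k\kappa M_k+2kf\sqrt{M_kM_{k-1}},
\label{mom}
\end{equation}
where $f=|\mathcal E|+\sum_j|g_j|$. Define
\begin{equation}
\alpha(s)=\int_{-\infty}^se^{-\kappa(s-s')/2}f(s')\,ds' .
\end{equation}
For any constant $m$, the functions $m\alpha^{2k}$ satisfy Eq.~(\ref{mom}) with equality. The inequality is linear in $\sqrt{M_k}$, and $M_0$ is constant. By induction on $k$, the bounds $M_k\le m\alpha^{2k}$ therefore persist once they hold for all $k\ge0$. They hold for $\rho$ with $m=1$ by assumption (iii). They then hold for $\Lambda(a\rho a^\dag)$ with $m=\alpha^2(s)$.

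The remaining operator in Eq.~(\ref{PAB}) is not positive. For it, the Schwarz inequality for completely positive maps gives
\begin{equation}
\big|\Tr[X\Lambda(\rho b^\dag)]\big|^2\le P(s)\av{X^\dag X}_{s+t}.
\end{equation}

Fix a largest delay $t_0$, and let $N_s$ be the number of atoms present at some time in $[s,s+t_0]$. Every Taylor or Dyson remainder above is an integral of traces of this kind. Each traced operator is a polynomial of fixed degree in $a$ and $a^\dag$, whose atomic coefficients have norms bounded by a polynomial in $N_s$. After normal ordering, the Cauchy-Schwarz inequality bounds each term by the moments $M_k$. There is thus a fixed polynomial $Z$ in $\alpha(s)$ and $N_s$ such that
\begin{equation}
|\mathcal R|\le Z\big[t^4+\nu t^3+\nu(\nu-1)t^2\big].
\end{equation}

Both $\alpha(s)$ and $N_s$ are at most a constant times $1+\sum_je^{-\kappa|s-t_j|/2}$. The average of $Z$ is then bounded by a finite sum of integrals of arrival coincidence rates against such exponentials, which is finite by assumption (ii). A factor $\nu$ confines one arrival time to a set of length at most $2t$, and a factor $\nu(\nu-1)$ confines two. Hence $\overline{\nu Z}=O(t)$ and $\overline{\nu(\nu-1)Z}=O(t^2)$. We conclude that, uniformly in $s$,
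\begin{equation}
\bar R(s,t)=-t\int_s^{s+t}\!\bar W(s')\,ds'+\frac{t^3}{6}\bar Q(s)+O(t^4).
\label{general}
\end{equation}

\subsection{Elimination of the atomic state}

Define
\begin{equation}
I_j=2g_j\im\av{a^{\dag2}\sigma_ja}.
\label{Ij}
\end{equation}
Divided by $\av{a^\dag a}$, this is the net rate at which atom $j$ feeds the mode just after a photon has been detected. Equation~(\ref{comm}) gives
\begin{equation}
Q=\sum_jg_j^2I_j ,
\label{Qsum}
\end{equation}
while Eqs.~(\ref{a1}) and (\ref{Pdot}) give the balance of photon pairs,
\begin{equation}
\sum_jI_j=\kappa P+\tfrac12\dot P-2\re\big[\mathcal E\av{a^{\dag2}a}\big].
\label{balance}
\end{equation}
Equations~(\ref{general}), (\ref{Qsum}) and (\ref{balance}) are the general form of our result. The same unknown atom-field correlations $I_j$ occur in both sums, and both sums are determined by the field.

In the top-hat model with a point-like probe at $(x,z)$, every coupled atom has $g_j^2=g^2(x,0,z)\equiv g^2$. The sign of $g_j$ may differ from hole to hole. For $\mathcal E=0$ the steady state then has
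\begin{equation}
\bar Q=\kappa g^2\bar P .
\end{equation}
It also has $\bar R(t)=\bar G(t)-\bar G(0)$ and $\bar G(0)=\bar P$. Whenever $\bar P>0$, Eq.~(\ref{general}) therefore becomes Eq.~(\ref{main}), with $\beta=\bar W/\bar P$. The same conclusion holds for long-time averages over $s$, because $\bar P$ is bounded and its derivative averages to zero.

\section{Quantification of $\bm{E_{\rm vac}(r)}$}\label{sec3}

\subsection{Basic idea}

The integral in Eq.~(\ref{general}) is additive over adjacent intervals, so it can be removed by subtraction. The bounds of Sec.~\ref{bounds} give $\bar Q(s+t)=\bar Q(s)+O(t)$, since $Q$ is smooth between crossings and a crossing has probability $O(t)$. Hence
\begin{align}
\bar Q(s)=\frac{3}{2t^3}\big[&\bar R(s,2t)-2\bar R(s,t)\nonumber\\
&-2\bar R(s+t,t)\big]+O(t).
\label{Qest}
\end{align}
Under the conditions of Eq.~(\ref{main}) this reads
\begin{equation}
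E_{\rm vac}^2=\frac{3\hbar^2}{2\kappa\mu^2}\lim_{t\to0^+}
\frac{\bar G(2t)-4\bar G(t)+3\bar G(0)}{t^3\,\bar G(0)} .
\label{three}
\end{equation}
One probe position and one atomic flux suffice, and only $\kappa$ and $\mu$ must be known. The atom number, velocity distribution, initial inversion, atomic damping and detection efficiency do not appear. Strong coupling is not required.

\subsection{Arbitrary mode function}\label{arb}

When the coupling varies, introduce the density $I(\bm r)=\overline{\sum_jI_j\,\delta^3(\bm r-\bm r_j)}$. In a steady state with $\mathcal E=0$, Eqs.~(\ref{Qsum}) and (\ref{balance}) show that the right side of Eq.~(\ref{three}) equals exactly
\begin{equation}
\frac{\int E_{\rm vac}^2(\bm r)I(\bm r)\,d^3r}{\int I(\bm r)\,d^3r}.
\label{mean}
\end{equation}
Thus $I$ acts as a point spread function with known normalization. Its shape depends on the dynamics, it extends along the whole atomic path, and it need not be positive.

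The weight can be confined to any chosen region $\Omega$. In the steady state, let an instantaneous light-shift pulse at $s=0$ reverse the dipoles of the atoms in $\Omega$, so that $\sigma_j\to-\sigma_j$ for them. Local light shifts inside a cavity have been demonstrated \cite{Orsi}.

The pulse reverses $I_j$ for the atoms in $\Omega$. It acts only on those atoms, so it leaves every other $I_j$ and every field moment unchanged, however entangled the state may be. In particular, the bounds of Sec.~\ref{bounds} and Eq.~(\ref{Qest}) remain valid for $s\ge0$. Subtracting Eqs.~(\ref{Qsum}) and (\ref{balance}) across the pulse gives
\begin{align}
\bar Q(0^+)-\bar Q(0^-)&=-2\int_\Omega g^2I\,d^3r,\nonumber\\
\tfrac12\dot{\bar P}(0^+)&=-2\int_\Omega I\,d^3r .
\end{align}
Whenever the measured slope $\dot{\bar P}(0^+)$ is nonzero, it follows that
\begin{equation}
\frac{\int_\Omega E_{\rm vac}^2I\,d^3r}{\int_\Omega I\,d^3r}
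=\frac{2\hbar^2}{\mu^2}\,\frac{\bar Q(0^+)-\bar Q(0^-)}{\dot{\bar P}(0^+)} .
\label{tag}
\end{equation}
The right side consists of coincidence rates alone. Even $\kappa$ has dropped out.

The left side equals $E_{\rm vac}^2$ when that is the same for all atoms in $\Omega$. It lies between the extreme values in $\Omega$ when $I$ has one sign there. It therefore tends to $E_{\rm vac}^2(\bm r)$ as $\Omega$ shrinks to a point $\bm r$ at which $I$ is continuous and nonzero. With nanoholes selecting $(x,z)$ and a light sheet selecting $y$, Eq.~(\ref{tag}) gives an absolute three-dimensional image with no assumed mode shape.

\subsection{Validity of the relation}

The derivation uses a single mode, two-level atoms, prescribed trajectories and independent Markovian reservoirs, with no thermal photons entering the cavity. Direct interactions between atoms and coherent driving of the atoms inside the mode are excluded. Coherent preparation before entry is allowed.

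The cubic coefficient is exact for all parameter values, but the remainder is not uniform in them. The useful range of delays shrinks as the dynamics become faster, for example at large collective coupling or short transit time. The limit in Eq.~(\ref{three}) must be checked by varying $t$.

\subsection{Results for two solvable cases}

The first test is transient and far from the linear regime. Take one resonant atom with no damping, starting in $|e,1\rangle$. The case $\nu=0$ of Eq.~(\ref{local}) is algebraic and applies here too. With $\phi=\sqrt2gs$, the Jaynes-Cummings solution gives
\begin{align}
P&=2\sin^2\phi,\qquad B=2\sin\phi\,\sin(\phi+\sqrt2gt),\nonumber\\
A&=\big(\cos\phi\,\sin gt+\sqrt2\sin\phi\,\cos gt\big)^2 .
\end{align}
Expansion yields $R=(\sqrt2/3)\sin\phi\cos\phi\,(gt)^3+O(t^4)$. This agrees with Eq.~(\ref{local}), since here $W=0$ and $Q=g^2\dot P/2$.

The second test has $N$ fixed atoms with free-space decay rate $\gamma$ and a weak resonant drive, with $\mathcal E$ real. Put $C=4Ng^2/(\kappa\gamma)$ and $C'=4g^2/[\gamma(\kappa+\gamma)]$. In our notation the result of Ref.~\cite{CBR}, reviewed in Ref.~\cite{Horvath}, is
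\begin{equation}
A=\av a^4[1+\chi\psi(t)]^2,\qquad \chi=-\frac{CC'}{1+C-C'} ,
\label{cbr}
\end{equation}
where $\psi(0)=1$, $\psi'(0)=0$ and
\begin{equation}
\psi''+\tfrac12(\kappa+\gamma)\psi'+\tfrac14\kappa\gamma(1+C)\psi=0 .
\end{equation}
To leading order in the drive the state is pure and $B$ is constant. Also $\av{a^{\dag2}a}=\av a^3(1+\chi)$ and $2\mathcal E=\kappa(1+C)\av a$. From $\psi'''(0)=\kappa g^2(1+C)/(2C')$ we get
\begin{equation}
R_3=\kappa g^2\av a^4(1+\chi)\,\chi(1+C)/C' .
\end{equation}
Equations~(\ref{Qsum}) and (\ref{balance}) independently give
\begin{equation}
Q=\kappa g^2\av a^4(1+\chi)(\chi-C).
\end{equation}
The two agree when $\chi(1+C)=C'(\chi-C)$, whose solution is precisely the $\chi$ of Eq.~(\ref{cbr}). The relation thus reproduces the known weak-field amplitude for every $N$, $\kappa$ and $\gamma$.

\subsection{Discussions}

\subsubsection{Gaussian transit without the pulse}

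A top hat with the same Rabi angle as a Gaussian gives the same micromaser gain, but not the same mean in Eq.~(\ref{mean}). The difference can be calculated under the approximations of Ref.~\cite{LeeAn}, which we use in this paragraph only. Excited resonant atoms cross one at a time, without damping during the transit, and meet a photon distribution $p(n)$. Equation~(\ref{Ij}) then gives
\begin{equation}
I_j=\sum_nn\,p(n)\frac{d}{dt}\sin^2\Big(\sqrt{n+1}\int^t\!g_j\,dt'\Big).
\end{equation}
Let $\phi_n=\sqrt{n+1}\,g(x,0,z)\tau$ be the total angle, and measure $y$ in units of the waist. The angle accumulated up to $y$ is $\phi_n(1+\erf y)/2$. We integrate against $e^{-2y^2}$, and the part odd in $y$ drops out. Equation~(\ref{mean}) becomes $E_{\rm vac}^2(x,0,z)$ times the average of $F(\phi_n)$ with weights $np(n)\sin^2\phi_n$, where
\begin{align}
F(\phi)&=\frac{\phi}{\sqrt\pi\sin\phi}\int_{-\infty}^\infty e^{-3y^2}\cos(\phi\erf y)\,dy\nonumber\\
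&=\frac1{\sqrt3}\Big[1+\Big(\frac16-\frac1\pi\arcsin\frac14\Big)\phi^2+O(\phi^4)\Big].
\end{align}
The coefficient of $\phi^2$ is $0.086$. For $g\tau=0.19$, as in Ref.~\cite{Lee14}, the correction to $1/\sqrt3$ is about $0.3(n+1)$ percent.

\subsubsection{Need for a two-photon observable}

Consider $N$ identical trapped atoms with free-space decay and a weak incoherent pump. To first order in the pump, only one excitation is present. The cavity then couples to a single collective state with strength $\sqrt Ng$. The pairs $(N,g)$ and $(4N,g/2)$ give the same flux and spectrum in this limit. No formula depending continuously on the normalized spectrum can therefore replace Eq.~(\ref{three}).

\subsubsection{Origin of the cubic term}

The commutator in Eq.~(\ref{comm}) would vanish if the atoms were harmonic oscillators. It measures the saturation of one atom by one quantum, which is why the atom number cancels. The same product of coupling, field and polarization is familiar as the phase-sensitive diffusion in the quantum theory of optical bistability \cite{DW}. What is added here is its exact isolation from the output and its elimination through Eq.~(\ref{balance}). The idea that a short-range singularity obeys a state-independent law goes back to Kato's cusp condition \cite{Kato} and also underlies Tan's contact relations \cite{Tan}.

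\section{Additional information on a possible measurement}\label{sec4}

\subsection{Interferometer}

Photon correlations behind an unbalanced interferometer have been used to distinguish coherent from chaotic light \cite{Lebreton}. The present use needs arms of equal transmission and a pair of detectors at each port. The analysis assumes simultaneous counts, so the coincidence window must be much shorter than $t$. The delay must in turn be much longer than the cavity round-trip time.

The reference laser need not be resonant. For $\mathcal E=0$, a frequency offset only shifts $\delta$ and the $\Delta_j$, and leaves the cubic coefficient unchanged.

\subsection{Counting statistics}

A third-order coefficient is costly to measure. As an estimate, treat the coincidences as Poissonian and divide $K$ of them among the delays $2t$, $t$ and $0$ in the ratio $1:4:3$. The numerator of Eq.~(\ref{three}) then has a standard deviation of about $8\bar G(0)/\sqrt K$, so
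\begin{equation}
\frac{\Delta E_{\rm vac}}{E_{\rm vac}}\simeq\frac{6}{\kappa g^2t^3\sqrt K}.
\end{equation}
This is in addition to the $O(t)$ bias, which must be removed by extrapolation. For $\kappa t=gt=0.2$ and $K=10^9$ the statistical error is $2.4\%$.

The fast beam of Ref.~\cite{Lee14} has $g/2\pi=330$~kHz, $\kappa/2\pi=140$~kHz and $\tau\simeq92$~ns. A delay of 10~ns gives $\kappa g^2t^3\simeq4\times10^{-6}$, which is too small to measure, so we claim no better error bar for that apparatus. The relation is best suited to slow or trapped atoms with $\kappa\sim g$ and $g\tau$ of order one or larger. Damping during the transit is then large, and neither the linear law nor the micromaser fit applies.

\end{document}
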